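\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\title{Short Proofs of the Tight Bounds for Randomized\\ Generalized $k$-Server on Uniform Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A request of the generalized $k$-server problem names one point in each of $k$ metric spaces, and at least one of the $k$ servers, one per space, has to visit its point.
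Hwang recently proved that on uniform metrics the randomized competitive ratio is $\Theta(k\log k)$ with unit distances and $\exp(\Theta(k))$ with weights.
We give short, elementary proofs of the three bounds of that paper, and strengthen two of them.
With weights, the upper bound drops from $20^k$ to $k(k+1)2^k$, which shows that the base of the exponent is exactly~$2$.
The algorithm is one recursive formula, and its analysis is a potential argument without phases or rounding of the weights.
With unit distances, the lower bound rises from $\frac1{20}k\ln k$ to $\frac1{10}k\ln k$.
Its proof confines the algorithm to a coset of a linear code, found by one union bound, and applies the paging adversary to one server after another.
\end{abstract}

\section{Introduction}\label{sec:intro}

The $k$-server problem~\cite{MMS90} asks an online algorithm to cover each arriving point of a metric space by one of $k$ servers, while keeping the distance traveled small.
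In the \emph{generalized $k$-server problem} of Koutsoupias and Taylor~\cite{KT04}, the servers live in separate spaces $M_1,\dots,M_k$.
A request offers a point $r_i\in M_i$ to every server $i$, and one of these offers has to be taken.
We consider randomized algorithms against an oblivious adversary, in the case that every $M_i$ is uniform.

\paragraph{Uniform metrics.}
Suppose first that every move costs~$1$.
Bansal, Eli\'a\v{s}, Koumoutsos, and Nederlof~\cite{BEKN18} placed the ratio between $\Omega(k/\log^2k)$ and $O(k^3\log k)$, and Bienkowski, Je\.z, and Schmidt~\cite{BJS19} narrowed this to $\Omega(k)$ and $O(k^2\log k)$.
Hwang~\cite{Hwa26} closed the gap with an upper bound of $(k+1)\ln(2k)$ and a lower bound of $\frac1{20}k\ln k$.
That upper bound has a short proof.
The lower bound is more involved: it computes two moments for a random constraint satisfaction problem, shows that the solutions fall into small, distant clusters, and follows the posterior distribution of a hidden solution.

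\paragraph{Weighted uniform metrics.}
Suppose now that a move of server $i$ costs $w_i$.
If all spaces have the same points and every request offers the same point to all servers, this is weighted $k$-server on a uniform metric, whose deterministic ratio is doubly exponential in $k$~\cite{FR94,BEK17}.
Ayyadevara and Chiplunkar~\cite{AC21} showed that its randomized ratio is $\Omega(2^k)$.
Bijoy, Mondal, and Chiplunkar~\cite{BMC26} achieved $\exp(O(k^2))$ by cutting the input into recursively nested phases and bounding the offline cost of each phase from below.
Hwang~\cite{Hwa26} kept these phases, served them more cheaply, and reached $20^k$.
This left the base of the exponent open between $2$ and~$20$.

\subsection{Our results}

The next three theorems imply Theorems~1.1, 1.2, and~1.3 of~\cite{Hwa26}, respectively.
In the upper bounds, the spaces may be finite or infinite, and the algorithm and the optimum start from the same, arbitrary, configuration.

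\begin{theorem}[Hwang~\cite{Hwa26}]\label{thm:upper}
On uniform metrics with unit distances, some randomized online algorithm satisfies
$\E[\ALG(\rho)]\le(k+1)\ln(2k)\cdot\OPT(\rho)$ for all finite request sequences~$\rho$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $k$ be sufficiently large, and let each of the $k$ spaces consist of $k$ points at unit distances.
Then no randomized online algorithm has competitive ratio below $\frac1{10}k\ln k$.
\end{theorem}

\begin{theorem}\label{thm:weighted}
On uniform metrics with any weights $0\le w_1\le\dots\le w_k$, some randomized online algorithm satisfies
\[
\E[\ALG(\rho)]\le k(k+1)2^k\cdot\OPT(\rho)
\]
for all finite request sequences $\rho$.
\end{theorem}

\begin{corollary}\label{cor:main}
On uniform metrics, the randomized competitive ratio is $\Theta(k\log k)$ for generalized $k$-server with unit distances.
It lies between $\Omega(2^k)$ and $O(k^22^k)$ both for generalized $k$-server with weights and for weighted $k$-server.
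\end{corollary}

\begin{proof}
Only the lower bound with weights is not among the theorems above.
As in~\cite{Hwa26}, it is the theorem of Ayyadevara and Chiplunkar~\cite[Theorem~2]{AC21}: there is a constant $c>0$ such that, for every $k$, no randomized algorithm for weighted $k$-server is $c2^k$-competitive on all uniform metrics with all weights.
\end{proof}

Table~\ref{tab:bounds} sets the bounds side by side; note that $k(k+1)2^k\le8^k$ for every $k\ge1$.
The proofs of the three theorems use no earlier result on online algorithms.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
\hline
Bound & Hwang~\cite{Hwa26} & This paper\\
\hline
unit distances, upper bound on the ratio & $(k+1)\ln(2k)$ & $(k+1)\ln(2k)$\\
unit distances, lower bound on the ratio & $\frac1{20}k\ln k$ & $\frac1{10}k\ln k$\\
weights, upper bound on the cost & $20^k\,\OPT+10^kw_k$ & $k(k+1)2^k\,\OPT$\\
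\hline
\end{tabular}
\caption{Randomized generalized $k$-server on uniform metrics.}
\label{tab:bounds}
\end{table}

\subsection{Techniques}\label{sec:techniques}

\paragraph{The algorithm for unit weights.}
Here the algorithm and the bound on its movement are Hwang's, and they descend from the weighted majority and shrinking dartboard algorithms~\cite{LW94,BB00,GVW10}.
Our only change is to compare with the optimum through a potential, instead of through a lazy offline solution.
This is the form of the argument that extends to weights.

\paragraph{The lower bound for unit weights.}
The plan comes from~\cite{BJS19}: confine the algorithm to a large code and shrink the code to one word, so that every forced move is long.
For $\Omega(k\log k)$ we need $e^{\Omega(k\log k)}$ words, and the difficulty is to describe such a code by requests.
Hwang observed that when the servers are forced to occupy a permutation, one request can express ``$x_i\ne a$'', by offering $a$ to all other servers.

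We split the servers into blocks and force a permutation in each block separately.
One request can then express a \emph{disjunction} of such conditions, one per block.
Hence every constraint on servers from distinct blocks can be imposed, and in particular every parity check on them.
The union bound used for Gallager's low-density codes~\cite{Gal63} shows that $k/2$ random checks of this kind give distance $\Omega(k)$.
All candidates are then far from each other, so there are no clusters to analyze.
The pigeonhole principle, applied to the cosets, replaces the second moment.

To shrink the code, we fix the servers one by one, deleting the possible positions of each in random order as in the lower bound for paging~\cite{FKL91}.
Positions shared by few words are discarded first, much as small subtrees are discarded in lower bounds for tree metrics~\cite{BBM06}.

\paragraph{The algorithm for weighted uniform metrics.}
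As in~\cite{FR94,BMC26,Hwa26}, we recurse on the heaviest server.
For each position of server $\ell$ we keep the conditional distribution of the lighter servers, and update it recursively.
A position loses mass in proportion to the probability that its configurations fail the request, divided by~$w_\ell$.
A small share of the lost mass goes to the requested point, and we normalize.
This combines three known ideas: multiplicative weights over the positions of a heavy server~\cite{Hwa26}, updates of conditional probabilities along a tree~\cite{CL19}, and moving a server with probability inversely proportional to its cost~\cite{RS94}.

The new ingredient is a concave potential, built from nested power means, that rewards agreement with the offline configuration.
A direct induction breaks down because the offline solution may serve a request by server $\ell$, in which case its lighter servers need not serve it at all.
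We therefore prove an inequality that also covers unserved requests, with an error term.
The error term does the work of ``contamination'' in~\cite{BMC26}.
It is paid for by the mass sent to the requested point, provided that the reward $\Lambda_\ell$ for agreeing on server $\ell$ is about $\Lambda_{\ell-1}^2$.
The ratio depends only on $\ln\Lambda_k$, which is at most~$2^k$.

\subsection{Related work}

A squaring recurrence also governs memoryless algorithms with weights, but there it describes the ratio itself, which is doubly exponential~\cite{CV20}.
For arbitrary metric spaces, recent preprints of Bienkowski~\cite{Bie26} and of Celli et al.~\cite{CCD26} obtain ratios that depend only on~$k$.
The latter also shows that a tower of exponentials is unavoidable in that setting, even with randomization.

\section{Preliminaries}\label{sec:prelim}

Configurations and requests are both elements of $\cX=M_1\times\dots\times M_k$.
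The distance between configurations is $d(x,y)=\sum_iw_i\one[x_i\ne y_i]$, where all $w_i$ equal $1$ in Sections~\ref{sec:upper} and~\ref{sec:lower}.
A configuration $x$ \emph{serves} a request $r$ if they agree in some coordinate, and \emph{fails} $r$ otherwise.
A solution for $\rho=(r^1,\dots,r^T)$ is a sequence $o^0,\dots,o^T$ in which $o^0$ is the initial configuration $a$ and $o^t$ serves $r^t$.
It costs $\sum_td(o^{t-1},o^t)$, and $\OPT(\rho)$ is the least such cost.
An online algorithm picks its $t$-th configuration knowing only $r^1,\dots,r^t$.
It is \emph{$\gamma$-competitive} if $\E[\ALG(\rho)]-\gamma\OPT(\rho)$ is bounded from above over all fixed sequences~$\rho$.
We write $[n]=\{1,\dots,n\}$ and $H_n=\sum_{j\le n}1/j$.

\paragraph{Distributions and potentials.}
All distributions have finite support, and $\delta_x$ is the point mass at~$x$.
Let $W(\mu,\nu)$ be the minimum of $\E[d(X,Y)]$ over all couplings of $X\sim\mu$ and $Y\sim\nu$.
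Mixing couplings shows that $W$ is jointly convex.
Both upper bounds use the following standard potential argument.

\begin{lemma}\label{lem:potential}
For every distribution $\mu$ on $\cX$ and every request $r$, let $\cT_r\mu$ be a distribution on configurations that serve~$r$.
Suppose that a real function $\Psi$ satisfies, for all $\mu$, $r$, and configurations $o,o'$,
\begin{enumerate}[(i),nosep]
\item $W(\mu,\cT_r\mu)\le\Psi(\cT_r\mu,o)-\Psi(\mu,o)$ if $o$ serves $r$;
\item $|\Psi(\mu,o)-\Psi(\mu,o')|\le\gamma\,d(o,o')$;
\item $\Psi(\mu,o)\le\Psi(\delta_a,a)$.
\end{enumerate}
Then some randomized online algorithm satisfies $\E[\ALG(\rho)]\le\gamma\OPT(\rho)$ for all $\rho$.
\end{lemma}

\begin{proof}
Let $\mu^0=\delta_a$ and $\mu^t=\cT_{r^t}\mu^{t-1}$.
The algorithm draws its $t$-th configuration from an optimal coupling of $\mu^{t-1}$ and $\mu^t$, conditioned on its previous configuration.
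That configuration then has law~$\mu^t$, so it serves $r^t$.
If $o^0,\dots,o^T$ is an optimal solution, (i) and (ii) bound the expected cost of step $t$ by
\[
\Psi(\mu^t,o^t)-\Psi(\mu^{t-1},o^t)\le\Psi(\mu^t,o^t)-\Psi(\mu^{t-1},o^{t-1})+\gamma\,d(o^{t-1},o^t).
\]
Sum over $t$ and apply (iii).
\end{proof}

\section{An \texorpdfstring{$O(k\log k)$}{O(k log k)}-competitive algorithm for unit weights}\label{sec:upper}

Fix $\mu$ and $r$, and let $b$ be the probability that $x\sim\mu$ fails $r$.
A failing configuration $x$ has $k$ \emph{repairs}, each obtained by replacing one $x_i$ by $r_i$; let $R_x$ be the uniform distribution on them.
Hwang's update is given by
\begin{equation}\label{eq:unit}
\bigl(1-\tfrac b2\bigr)\,\cT_r\mu=\sum_{x\text{ serves }r}\mu(x)\,\delta_x+\sum_{x\text{ fails }r}\mu(x)\cdot\tfrac12R_x .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Adding $\frac b2\cT_r\mu$ to both sides of~\eqref{eq:unit} shows that $\cT_r\mu$ arises from $\mu$ by replacing every failing $x$ by a sample from $\frac12R_x+\frac12\cT_r\mu$.
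Hence $W(\mu,\cT_r\mu)\le(1+k)b/2$.

Let $\Phi(\mu,o)=\sum_x\mu(x)(2k)^{-d(x,o)}$ and $\Psi=(k+1)\ln\Phi$.
If $o$ serves $r$, then every failing $x$ has a repair that is one step closer to $o$, and $\frac12R_x$ gives this repair mass $1/(2k)$.
So $(1-\frac b2)\Phi(\cT_r\mu,o)\ge\Phi(\mu,o)$.
Thus $\Psi$ grows by at least $(k+1)b/2$, which is condition~(i) of Lemma~\ref{lem:potential}.
The triangle inequality gives (ii) with $\gamma=(k+1)\ln(2k)$, and (iii) holds because $\Phi\le1=\Phi(\delta_a,a)$.
\end{proof}

\section{An \texorpdfstring{$\Omega(k\log k)$}{Omega(k log k)} lower bound for unit weights}\label{sec:lower}

Section~\ref{sec:local} describes sets into which requests can force the algorithm, Section~\ref{sec:code} finds a large code among them, and Section~\ref{sec:adversary} shrinks the code.

Let $k$ be large and let every space be $\{0,\dots,k-1\}$.
By Bertrand's postulate there is a prime $q$ with $k/\ln^2k\le q\le2k/\ln^2k$.
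We identify $\{0,\dots,q-1\}$ with the field $\F_q$ and put
\[
n=q\lfloor k/q\rfloor,\qquad m=\lceil k/2\rceil,\qquad D=2k/9 .
\]
Then $n=(1-o(1))k$, $\ln q=(1-o(1))\ln k$, and $D\ge q\ln q$.

\subsection{Local constraints}\label{sec:local}

Divide the servers $1,\dots,n$ into \emph{blocks} of $q$ servers.
A configuration is \emph{legal} if the servers of each block occupy all $q$ points of $\F_q$ and the servers $n+1,\dots,k$ are at~$0$.
We regard the set $\cL$ of legal configurations as a subset of $\F_q^n$.
Its size is $(q!)^{n/q}\ge(q/e)^n$.

A function $f:\F_q^n\to\F_q$ is \emph{local} if it depends on at most one coordinate of each block.
A set $S\subseteq\cX$ is \emph{enforceable} if every $x\notin S$ fails some request that all members of $S$ serve.

\begin{lemma}\label{lem:enforce}
For local functions $f_1,\dots,f_s$ and sets $A_1,\dots,A_s\subseteq\F_q$, the set
$S=\{y\in\cL:f_j(y)\in A_j\text{ for all }j\}$ is enforceable.
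\end{lemma}

\begin{proof}
Let $x\notin S$.
We specify some coordinates of a request $r$, and choose $r_i\ne x_i$ in all others.

If $x_i\ne0$ for some $i>n$, put $r_i=0$.
If some block leaves a point $p\in\F_q$ unoccupied in $x$, offer $p$ to all servers of that block.
Either request is failed by $x$ and served by every legal configuration.

Otherwise $x$ is legal, so $f_j(x)\notin A_j$ for some $j$.
Let $I$ be the set of coordinates on which $f_j$ depends.
For each $i\in I$, offer the point $x_i$ to all \emph{other} servers of the block of~$i$; these blocks are distinct.
Then $x$ fails $r$, since its positions within a block are distinct.
Every $y\in S$ has $y_i\ne x_i$ for some $i\in I$.
Being legal, $y$ has another server of that block at $x_i$, so it serves~$r$.
\end{proof}

To \emph{present} a nonempty enforceable set $S$ means to list all requests that are served by every member of $S$, and to issue this list $2k$ times.
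The next lemma lets us assume that the algorithm enters every presented set.
It plays the role of the confinement routines of~\cite{BJS19,Hwa26}.

\begin{lemma}\label{lem:confine}
Suppose that $S_1,\dots,S_T$ are presented to an online algorithm.
There are configurations $Y_t\in S_t$, each determined by $S_1,\dots,S_t$ and the random choices of the algorithm, such that the algorithm pays at least $\sum_{t=2}^Td(Y_{t-1},Y_t)$.
\end{lemma}

\begin{proof}
While $S_t$ is presented, let the algorithm go from $X_{t-1}$ to $X_t$ at cost $C_t$.
If it visits $S_t$ on the way, endpoints included, let $Y_t$ be the first member that it visits.
If not, it moves in each of the $2k$ repetitions of the list, so $C_t\ge2k$; then let $Y_t$ be a fixed member of $S_t$.
In both cases $d(X_{t-1},Y_t)+d(Y_t,X_t)\le C_t$.
Sum over $t$ and use the triangle inequality.
\end{proof}

\subsection{The code}\label{sec:code}

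\begin{lemma}\label{lem:code}
There are local functions $f_1,\dots,f_m$ and values $\alpha_1,\dots,\alpha_m\in\F_q$ such that the set
$Q=\{y\in\cL:f_j(y)=\alpha_j\text{ for all }j\}$ has at least $q^{n-m}e^{-n}$ members, any two of which are at distance more than~$D$.
\end{lemma}

\begin{proof}
Draw a local linear form $f$ by picking, independently in every block, a uniform coordinate and a uniform coefficient from $\F_q$.
Let $z\in\F_q^n$ have $h$ nonzero coordinates, where $1\le h\le D$, and let $h_B$ of them lie in block~$B$.
The form picks none of them with probability $\prod_B(1-h_B/q)\le e^{-h/q}$, and otherwise $f(z)$ is uniform.
Since $u\mapsto u^{h/D}$ is concave and $e^{-D/q}\le1/q$,
\[
\Pr[f(z)=0]\le\frac1q+\Bigl(1-\frac1q\Bigr)e^{-h/q}
\le\Bigl(\frac1q+\Bigl(1-\frac1q\Bigr)e^{-D/q}\Bigr)^{h/D}\le\Bigl(\frac2q\Bigr)^{h/D}.
\]

Now draw $f_1,\dots,f_m$ independently in this way.
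At most $(kq)^h$ vectors have $h$ nonzero coordinates, and $m/D\ge9/4$.
So the probability that all $m$ forms vanish on some vector with $1\le h\le D$ is at most
\[
\sum_{h\ge1}\bigl(kq\,(2/q)^{9/4}\bigr)^h ,
\]
which is less than $1$ because $kq^{-5/4}\to0$.
Fix forms for which this does not happen.
By linearity, two distinct vectors on which $(f_1,\dots,f_m)$ takes the same value are at distance more than~$D$.
One of the $q^m$ values is taken by at least $|\cL|/q^m\ge q^{n-m}e^{-n}$ legal configurations.
\end{proof}

\subsection{The adversary}\label{sec:adversary}

A \emph{phase} starts with $Q_0=Q$ and has $n$ rounds.
Round $i$ produces a nonempty set $Q_i\subseteq Q_{i-1}$ as follows.
\begin{enumerate}[(1)]
\item Split $Q_{i-1}$ according to the position of server $i$ into $q$ parts, of sizes $s_1\ge\dots\ge s_q\ge0$.
Let $j_i$ be the least $j\in[q]$ with $s_j\ge|Q_{i-1}|/(jH_q)$.
It exists because both sides of this inequality sum to $|Q_{i-1}|$ over $j\in[q]$.
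\item Keep the first $j_i$ parts and present their union.
\item As long as two or more parts are kept, delete a uniformly random one and present the union of the rest.
The part that remains is $Q_i$.
\end{enumerate}
Every presented set arises from $Q$ by constraints on single coordinates, so it is enforceable by Lemma~\ref{lem:enforce}.
The set $Q_n$ consists of one configuration, which lies in all sets presented in the phase.
The adversary runs $L$ independent phases, without regard to the algorithm.
Let $Y_1,Y_2,\dots$ be the configurations given by Lemma~\ref{lem:confine}.

\begin{lemma}\label{lem:phase}
In every phase, the sequence $(Y_t)$ travels at least $D\bigl(\ln|Q|-n\ln H_q-n\bigr)$ in expectation.
\end{lemma}

\begin{proof}
Consider a deletion from $u\ge2$ parts, and condition on the earlier choices of the adversary and on the random choices of the algorithm.
This fixes the current $Y_t$, which lies in one of the $u$ parts.
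With probability $1/u$ that part is deleted.
Then $Y_{t+1}$ is another member of $Q$, at distance more than~$D$.
Hence the expected distance traveled in round $i$ is at least $D\,\E[H_{j_i}-1]\ge D\,\E[\ln j_i-1]$.

In every outcome $|Q_i|\ge|Q_{i-1}|/(j_iH_q)$ and $|Q_n|=1$.
So $\sum_i\ln j_i\ge\ln|Q|-n\ln H_q$, and the lemma follows by summing over the rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
An offline solution can spend each phase in the one member of its set $Q_n$, so $\OPT\le Lk$ in every outcome.
By Lemmas~\ref{lem:confine}, \ref{lem:code}, and~\ref{lem:phase}, the algorithm pays in expectation at least
\[
L\cdot D\bigl((n-m)\ln q-n\ln H_q-2n\bigr)=L\cdot\bigl(\tfrac19-o(1)\bigr)k^2\ln k ,
\]
where we used $\ln H_q=O(\ln\ln k)$.
The input is independent of the random choices of the algorithm, so the guarantee of a $\gamma$-competitive algorithm can be averaged over it.
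Dividing by $Lk$ and letting $L\to\infty$ gives $\gamma\ge(\frac19-o(1))k\ln k$, which exceeds $\frac1{10}k\ln k$ for large~$k$.
\end{proof}

\section{A \texorpdfstring{$k(k+1)2^k$}{k(k+1)2\^{}k}-competitive algorithm for weighted uniform metrics}\label{sec:weighted}

Section~\ref{sec:update} defines the update, Section~\ref{sec:phi} studies the potential, and Section~\ref{sec:weighted-proof} applies Lemma~\ref{lem:potential}.

If $w_1=0$, server $1$ can serve all requests for free.
So we may scale the weights to have $w_1=1$.
Put $w_0=\kappa_0=1$, and for $1\le\ell\le k$ let
\[
\lambda_\ell=\frac1{\ell w_\ell},\qquad
\kappa_\ell=\frac1{(\ell+1)w_\ell},\qquad
\eta_\ell=\frac1{\ell(\ell+1)w_\ell},\qquad
\theta_\ell=\frac{w_{\ell-1}}{w_\ell}.
\]
These numbers lie in $(0,1]$ and satisfy $\lambda_\ell=\kappa_\ell+\eta_\ell=\theta_\ell\kappa_{\ell-1}$.

\subsection{The update}\label{sec:update}

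A distribution of \emph{level} $\ell$ is a distribution on $M_1\times\dots\times M_\ell$.
At level $0$ there is only one, concentrated on the empty tuple.
For $\nu$ of level $\ell-1$ and $p\in M_\ell$, let $\nu\otimes p$ be the distribution of level $\ell$ obtained by adding server $\ell$ at~$p$.
Every $\mu$ of level $\ell\ge1$ can be written as
\[
\mu=\E_p[\mu_p\otimes p],
\]
where $p$ is the position of server $\ell$ under $\mu$, and $\mu_p$ is the conditional distribution of the servers $1,\dots,\ell-1$ given~$p$.

Fix a request $r$ and write $\cT$ for $\cT_r$.
For $\mu$ of level $\ell$, let $b(\mu)$ be the probability that $x\sim\mu$ has $x_i\ne r_i$ for all $i\le\ell$.
At level $0$ we have $b(\mu)=1$, and we set $\cT\mu=\mu$.
At level $\ell\ge1$, let
\[
(c_p,\mu_p^+)=\begin{cases}(b(\mu_p),\ \cT\mu_p)&\text{if }p\ne r_\ell,\\ (0,\ \mu_p)&\text{if }p=r_\ell,\end{cases}
\]
so that $b(\mu)=\E_p[c_p]$, and define $\cT\mu$ by
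\begin{equation}\label{eq:update}
\bigl(1-\kappa_\ell b(\mu)\bigr)\,\cT\mu=\E_p\Bigl[(1-\lambda_\ell c_p)\,\mu_p^+\otimes p\;+\;\eta_\ell c_p\,\mu_p\otimes r_\ell\Bigr].
\end{equation}
The right-hand side is nonnegative and has total mass $1-\kappa_\ell b(\mu)\ge\frac12$, so $\cT\mu$ is a distribution.

\begin{lemma}\label{lem:movement}
If $\mu$ has level $\ell$, then $W(\mu,\cT\mu)\le\ell\,b(\mu)$.
If $\ell\ge1$, then $b(\cT\mu)=0$.
\end{lemma}

\begin{proof}
We use induction on $\ell$; level $0$ is trivial.
Adding $\kappa_\ell b(\mu)\cT\mu$ to~\eqref{eq:update} gives
\[
\cT\mu=\E_p\Bigl[(1-\lambda_\ell c_p)\,\mu_p^+\otimes p+\eta_\ell c_p\,\mu_p\otimes r_\ell+\kappa_\ell c_p\,\cT\mu\Bigr].
\]
The bracket is a mixture of three distributions.
By induction, the first is at distance at most $(\ell-1)c_p$ from $\mu_p\otimes p$.
The other two have total coefficient $\lambda_\ell c_p$, and no distance at level $\ell$ exceeds $\ell w_\ell=1/\lambda_\ell$.
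Since $W$ is convex, $W(\mu,\cT\mu)\le\E_p[(\ell-1)c_p+c_p]=\ell\,b(\mu)$.

For the second claim, only the terms $\mu_p^+\otimes p$ of~\eqref{eq:update} with $p\ne r_\ell$ matter.
For $\ell=1$ their coefficient is $0$, since $\lambda_1=c_p=1$.
For $\ell\ge2$ they have $b(\mu_p^+)=0$ by induction.
\end{proof}

\subsection{The potential}\label{sec:phi}

Define the rewards $\Lambda_\ell$ and their products $P_\ell$ by
\[
P_0=1,\qquad\Lambda_\ell=\ell(\ell+1)P_{\ell-1},\qquad P_\ell=\Lambda_\ell P_{\ell-1};
\]
they are chosen so that $\eta_\ell\Lambda_\ell=P_{\ell-1}/w_\ell$.
For a configuration $o$ and a distribution $\mu$ of level $\ell$, let $\Phi_0(\mu,o)=1$ and
\[
\Phi_\ell(\mu,o)=\E_p\Bigl[g_\ell(p)\,\Phi_{\ell-1}(\mu_p,o)^{\theta_\ell}\Bigr],
\qquad\text{where }g_\ell(p)=\begin{cases}\Lambda_\ell&\text{if }p=o_\ell,\\1&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
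\item We have $1\le\Phi_\ell(\mu,o)\le\prod_{i\le\ell}\Lambda_i^{w_i/w_\ell}$, and the point mass at $(o_1,\dots,o_\ell)$ attains the upper bound.
\item Changing $o_i$ changes $\Phi_\ell(\mu,o)$ by a factor of at most $\Lambda_i^{w_i/w_\ell}$.
\item $\Phi_\ell(\mu,o)$ is a concave function of $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by induction from $1\le g_\ell\le\Lambda_\ell$.
In (b), the levels below $i$ are unaffected, level $i$ changes by a factor of at most $\Lambda_i$, and each further level $j$ raises this bound to the power $\theta_j=w_{j-1}/w_j$.

For (c), the function $F=\Phi_{\ell-1}(\cdot,o)^{\theta_\ell}$ is concave by induction, because $u\mapsto u^{\theta_\ell}$ is increasing and concave.
Let $\mu=\sum_s\alpha_s\mu^s$ be a mixture, and let $\pi$ and $\pi^s$ be the laws of server $\ell$ under $\mu$ and~$\mu^s$.
Then $\mu_p$ is the mixture of the $\mu^s_p$ with coefficients $\alpha_s\pi^s(p)/\pi(p)$.
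Hence $\pi(p)F(\mu_p)\ge\sum_s\alpha_s\pi^s(p)F(\mu^s_p)$.
Multiply by $g_\ell(p)$ and sum over~$p$.
\end{proof}

The next lemma is the main step.
The potential grows if one of the first $\ell$ servers of $o$ serves the request, and otherwise its loss is bounded by a multiple of $b(\mu)$.

\begin{lemma}\label{lem:growth}
Let $\chi_\ell=1$ if $o_i\ne r_i$ for all $i\le\ell$, and $\chi_\ell=0$ otherwise.
For every $\mu$ of level $\ell$,
\[
\Phi_\ell(\mu,o)-\bigl(1-\kappa_\ell b(\mu)\bigr)\Phi_\ell(\cT\mu,o)\le\chi_\ell\,\frac{P_\ell}{w_\ell}\,b(\mu).
\]
\end{lemma}

\begin{proof}
At level $0$ both sides equal $1$.
Let $\ell\ge1$, and drop the index $\ell$ from $\lambda,\kappa,\eta,\theta,\Lambda$, and~$g$.
Put $u_p=\Phi_{\ell-1}(\mu_p,o)$ and $v_p=\Phi_{\ell-1}(\mu_p^+,o)$; both are at least~$1$.
Then
\[
u_p-v_p\le-\kappa_{\ell-1}c_pv_p+\chi_{\ell-1}\frac{P_{\ell-1}}{w_{\ell-1}}\,c_p .
\]
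For $p\ne r_\ell$ this is the induction hypothesis, and for $p=r_\ell$ both sides vanish.
Bound $u\mapsto u^\theta$ by its tangent at $v_p$, and use $\theta\kappa_{\ell-1}=\lambda$, $v_p^{\theta-1}\le1$, and $\theta P_{\ell-1}/w_{\ell-1}=\eta\Lambda$:
\begin{equation}\label{eq:tangent}
u_p^\theta\le v_p^\theta+\theta v_p^{\theta-1}(u_p-v_p)\le(1-\lambda c_p)\,v_p^\theta+\chi_{\ell-1}\,\eta\Lambda\,c_p .
\end{equation}

Next, $\Phi_\ell(\mu_p^+\otimes p,o)=g(p)v_p^\theta$ and $\Phi_\ell(\mu_p\otimes r_\ell,o)=g(r_\ell)u_p^\theta\ge g(r_\ell)$.
So Lemma~\ref{lem:basic}(c), applied to the mixture~\eqref{eq:update}, gives
\[
\bigl(1-\kappa b(\mu)\bigr)\Phi_\ell(\cT\mu,o)\ge\E_p\bigl[(1-\lambda c_p)\,g(p)\,v_p^\theta+\eta c_p\,g(r_\ell)\bigr].
\]
Subtract this from $\Phi_\ell(\mu,o)=\E_p[g(p)u_p^\theta]$ and use~\eqref{eq:tangent}.
The left-hand side of the lemma is then at most
\[
\eta\;\E_p\Bigl[c_p\bigl(\chi_{\ell-1}\,\Lambda\,g(p)-g(r_\ell)\bigr)\Bigr].
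\]
If $\chi_{\ell-1}=0$, this is at most $0$.
If $o_\ell=r_\ell$, then $g(r_\ell)=\Lambda$, while $g(p)=1$ whenever $c_p>0$; so it is again at most~$0$.
In the remaining case $\chi_\ell=1$, and it is at most $\eta\Lambda^2b(\mu)=(P_\ell/w_\ell)\,b(\mu)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weighted}}\label{sec:weighted-proof}

We apply Lemma~\ref{lem:potential} to the update of level $k$ and the potential $\Psi=k(k+1)w_k\ln\Phi_k$.
By Lemma~\ref{lem:movement}, all configurations in the support of $\cT\mu$ serve~$r$.
If $o$ serves $r$, then $\chi_k=0$, and Lemmas~\ref{lem:growth} and~\ref{lem:movement} give
\[
\Psi(\cT\mu,o)-\Psi(\mu,o)\ge-k(k+1)w_k\ln\bigl(1-\kappa_kb(\mu)\bigr)\ge k\,b(\mu)\ge W(\mu,\cT\mu).
\]
This is condition~(i).
Lemma~\ref{lem:basic}(b), applied to one coordinate at a time, gives (ii) with $\gamma=k(k+1)\max_{\ell\le k}\ln\Lambda_\ell$, and Lemma~\ref{lem:basic}(a) gives~(iii).

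Finally, $\Lambda_1=2$ and $\Lambda_{\ell+1}=\frac{\ell+2}{\ell}\Lambda_\ell^2\le3\Lambda_\ell^2$.
By induction $3\Lambda_\ell\le6^{2^{\ell-1}}$, so $\ln\Lambda_\ell\le2^{\ell-1}\ln6<2^\ell$.
Hence $\gamma\le k(k+1)2^k$.\qed

\section{Concluding remarks}

With weights, the upper bound is now within a factor $O(k^2)$ of the lower bound of~\cite{AC21}, and we do not know whether the ratio is $\Theta(2^k)$.
With unit distances, the leading constant lies between $\frac19$ and $1$; we chose the parameters of the code to keep the proof short, not to make this constant large.
Our distributions can have very large supports, so the question of efficient algorithms raised in~\cite{Hwa26} stays open.

\section*{AI usage disclosure}

This paper, including its proofs, was written by an AI system.

\end{document}
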